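\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{Error bound-based convergence analysis of\\ randomized algorithms without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Jiang, Liu and Yue showed that, under general error bounds, a class of randomized algorithms that descend along every sample path converges at deterministic rates. We extend their convergence theorems to algorithms that descend only in conditional expectation and whose noise vanishes with the residual. The departure from monotonicity is measured by an index $\kappa$, which is zero for monotone algorithms. Almost surely, a trajectory has finite length as soon as one of its cluster points has a \L{}ojasiewicz exponent $\theta<1-400\kappa$. This point may be a saddle, and the limiting value may be random. The threshold is sharp up to the numerical constant: convergence can fail when $\theta>1-\kappa/5$. At local minimizers, or when the index decays logarithmically, we allow general error bound moduli and obtain last-iterate rates, which match the deterministic polynomial rates up to logarithms. For monotone algorithms we obtain the optimal constants. As an application, SAGA, loopless SVRG, PAGE, and SGD under strong growth converge almost surely on smooth coercive semialgebraic objectives for every sufficiently small constant stepsize.
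\end{abstract}

\section{Introduction}

Error bound (EB) and Kurdyka--\L{}ojasiewicz (KL) conditions are the standard tools for proving that a descent method converges to a single point, and for estimating how fast. Yang, Jiang, Liu and Yue~\cite{YJLY} carried this theory over to \emph{monotone randomized algorithms} (MRAs), a class that contains randomized coordinate descent and random projection methods. Their main results \cite[Theorems~6 and~7]{YJLY} give almost-sure convergence and rates under global and local error bounds with general moduli.

To see what this leaves out, consider SAGA~\cite{SAGA} with a constant stepsize on a nonconvex objective. Its search direction can point uphill, so it is not an MRA. Near a saddle point the objective can fall below the critical value and later return to it, and each return lets the iterates travel further. The same is true of other variance-reduced methods, and of stochastic gradient descent (SGD) under the strong growth condition~\cite{SL}. A recent convergence theorem for variance-reduced methods~\cite{Zhang} avoids this difficulty by assuming that the objective values tend to a deterministic constant. We therefore ask how much of the theory in~\cite{YJLY} survives without monotonicity, when nothing is assumed about the limit.

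Our contributions are as follows.
\begin{itemize}
\item We introduce \emph{quasi-monotone randomized algorithms} (QRAs), a class that contains all MRAs, and prove that their iterates converge under global and local error bounds (Theorem~\ref{thm:conv}). The main new tool is a potential that remains a supermartingale on both sides of a critical value. The result is stronger than \cite[Theorem~7]{YJLY} even for MRAs: it needs an error bound at only one cluster point, and it assumes neither bounded iterates nor a vanishing residual.
\item We prove almost-sure rates for QRAs (Theorem~\ref{thm:rates}). For MRAs, a modest refinement of the argument in~\cite{YJLY} removes the factors $2$ and $\sqrt2$ between their upper and lower bounds (Theorem~\ref{thm:mra}).
\item We show that the trade-off in Theorem~\ref{thm:conv} between non-monotonicity and the \L{}ojasiewicz exponent is necessary up to a numerical factor. We also show that a QRA can approach a non-minimizing limit arbitrarily slowly (Theorem~\ref{thm:lower}).
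\item We apply the theory to SAGA, loopless SVRG, PAGE, and SGD under strong growth (Theorem~\ref{thm:app}). To our knowledge, this is the first proof that their iterates converge almost surely with a constant stepsize under a local \L{}ojasiewicz inequality, with no hypothesis on the limit.
\end{itemize}

\subsection{Notation}
We work on a filtered probability space $(\Omega,\cF,\{\cF_k\},\PP)$ and write $\E_k$ and $\PP_k$ for conditioning on $\cF_k$. We set $t^\pm=\max\{\pm t,0\}$ and $0/0=0$. A \emph{rational ball} is an open ball in $\R^d$ with rational center and radius. Relations between random variables hold almost surely (a.s.).

\section{Problem Setup and Preliminaries}

\subsection{Monotone and quasi-monotone randomized algorithms}
Throughout, $S\subseteq\R^d$ is closed, $g,h:S\to\R$ are continuous, $g\ge0$, and $h^*:=\inf_Sh>-\infty$. The target set is $F:=\{x\in S:g(x)=0\}$. The iterates $x^k\in S$ are adapted, $x^0$ is deterministic, and $\Delta_k:=\|x^{k+1}-x^k\|$. The stepsizes are deterministic and satisfy
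\[
0<\alpha_k\le\bar\alpha,\qquad A_k:=\sum_{i<k}\alpha_i\to\infty .
\]

\begin{assumption}[MRAs, \cite{YJLY}]\label{as:mra}
There are $c_1>0$ and $c_3\ge c_2>0$ such that, for all $k$,
\[
h(x^{k+1})\le h(x^k)-\frac{c_1}{\alpha_k}\Delta_k^2,\qquad
\E_k\Delta_k^2\ge c_2\alpha_k^2g(x^k),\qquad
\Delta_k^2\le c_3\alpha_k^2g(x^k).
\]
\end{assumption}

\begin{assumption}[QRAs]\label{as:qra}
There are constants $a>0$ and $b\ge1$, a deterministic non-increasing sequence $\kappa_k\in[0,1/800]$, integrable adapted sequences $V_k,G_k,W_k,D_k$, and $\cF_{k+1}$-measurable variables $z_k\in[0,b]$, $\xi_k\in\R$ and $\zeta_k\ge0$ such that, for all $k$,
\begin{gather}
g(x^k)\le G_k,\quad \E_k\Delta_k^2\le b\alpha_k^2G_k,\quad 0\le V_k-h(x^k)\le W_k,\quad 0\le D_k\le W_k\le bG_k,\label{Q1}\\
V_{k+1}\le V_k-\alpha_kz_kG_k-D_k+\xi_k+\zeta_k,\qquad W_{k+1}\le W_k+\zeta_k,\label{Q2}\\
\E_kz_k\ge a,\qquad \E_k\xi_k=0,\qquad \E_k\xi_k^2\le W_kD_k,\qquad \E_k\zeta_k\le\kappa_kD_k.\label{Q3}
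\end{gather}
We call $\kappa:=\lim_k\kappa_k$ the \emph{index}, and write $P_k:=\alpha_kz_kG_k$.
\end{assumption}

Here $V_k$ and $G_k$ are versions of $h(x^k)$ and $g(x^k)$ that may include the memory of the algorithm. The variable $W_k$ is the scale of the noise, and $D_k$ is a part of the descent set aside to pay for it. The number $\kappa_k$ limits how fast this scale can grow. In Section~\ref{sec:app}, $\kappa_k$ is a constant multiple of $\alpha_k$.

\begin{example}\label{ex:mra}
Every MRA is a QRA with $\kappa_k=0$. Take $V_k=h(x^k)$, $G_k=g(x^k)$ and $W_k=D_k=\xi_k=\zeta_k=0$. Following \cite[Lemma~6]{YJLY}, let $z_k=c_1\Delta_k^2/(\alpha_k^2G_k)$ if $G_k>0$, and $z_k=c_1c_2$ otherwise. Then $z_k\le c_1c_3$ and $\E_kz_k\ge c_1c_2$. Integrability holds because, by induction, each $x^k$ is a bounded random variable.
\end{example}

\subsection{Auxiliaries}
We use two classical facts. L\'evy's theorem states that $\E_kX\to X$ a.s.\ if $X$ is integrable and $\sigma(\bigcup_k\cF_k)$-measurable. Ville's inequality states that $\PP(\sup_kX_k\ge t)\le\E X_0/t$ for every nonnegative supermartingale $\{X_k\}$ and $t>0$.

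\begin{lemma}\label{lem:basic}
Under Assumption~\ref{as:qra}, $\E\sum_k(\alpha_kG_k+\zeta_k+\Delta_k^2)<\infty$. Almost surely, $W_k\to0$, the sequences $V_k$ and $h(x^k)$ have a common finite limit $h^\infty$, and the limit of $x^k$ lies in $F$ if it exists.
\end{lemma}
\begin{proof}
We have $V_k\ge h^*$ and $\E_kV_{k+1}\le V_k-a\alpha_kG_k-D_k/2$. Hence $V_k$ converges and $\E\sum_k(\alpha_kG_k+D_k)<\infty$, which gives the first claim by \eqref{Q1} and \eqref{Q3}. Since $A_k\to\infty$, we get $\liminf_kG_k=0$. The sequence $W_k-\sum_{i<k}\zeta_i$ is non-increasing and bounded below, so $W_k$ converges. The remaining claims follow from \eqref{Q1}.
\end{proof}

\section{Error Bound Conditions}

A \emph{modulus} is a non-decreasing function $\phi:\R_+\to\R_+$ that vanishes exactly at $0$. A modulus given only on a bounded interval may be extended by a constant. We call $\phi$ \emph{admissible} if $1/\sqrt\phi$ is integrable near $0$. As in~\cite{YJLY}, set
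\[
\Psi(t)=\int_t^1\frac{ds}{\phi(s)},\qquad \Phi(t)=\int_0^t\frac{ds}{\sqrt{\phi(s)}} .
\]

\begin{definition}
Let $\phi$ be a modulus and $\bar x\in S$.
\begin{enumerate}
\item The \emph{global EB} holds if $\phi(h(x)-h^*)\le g(x)$ for all $x\in S$.
\item The \emph{local EB} holds at $\bar x$ if $\phi(h(x)-h(\bar x))\le g(x)$ for all $x\in S$ near $\bar x$ with $h(x)>h(\bar x)$.
\item The point $\bar x$ has \emph{\L{}ojasiewicz exponent} $\theta\in[1/2,1)$ if there is $\mu>0$ such that $\mu|h(x)-h(\bar x)|^{2\theta}\le g(x)$ for all $x\in S$ near $\bar x$.
\end{enumerate}
\end{definition}

The first two are the unified error bounds of~\cite{YJLY}. The third is two-sided, and it remains true when $\theta$ is increased. Suppose that $h=f\in C^1(\R^d)$ and $g=\|\nabla f\|^2$. If $f$ is definable in an o-minimal structure, the local EB holds at every point with an admissible modulus~\cite{Kur}. If $f$ is real analytic or semialgebraic, every point has a \L{}ojasiewicz exponent~\cite{Loj,Kur}.

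The limit $h^\infty$ is random, whereas martingale arguments need a deterministic level. The following observation bridges the two. If $\bar x\in F$ and the inequality in (ii) or (iii) holds on a rational ball $B\ni\bar x$, then
\begin{equation}\label{eq:level}
h(\bar x)=\max_{F\cap B}h .
\end{equation}
Thus $B$ determines the level, and only countably many levels need to be considered.

\section{Existing Methods and Their Limitations}

The analysis in~\cite{YJLY} is pathwise. It applies $\Psi$ and $\Phi$ to the gap $h(x^k)-h^\infty$, and it needs this gap to be nonnegative and non-increasing. For a QRA both properties can fail. The odd extension of $\Phi$ is no substitute, because it is convex on the negative half-line, where Jensen's inequality goes the wrong way.

One line of work on non-monotone methods assumes gradient domination globally or around minimizers, so that the gap keeps its sign~\cite{AL,WKAD,Weg}. A second line allows saddle points and persistent noise, but uses polynomially decaying stepsizes or related summability conditions~\cite{Tad,Ben,DK}. Persistent noise is outside our scope, and constant stepsizes are outside theirs.

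The closest work starts from descent in conditional expectation. Driggs et al.~\cite{Dri} used a KL inequality for expected values. Zhang~\cite{Zhang} gave a counterexample to that inequality, and proved finite length, in a nonsmooth Riemannian setting, when the limiting value is deterministic. A supermartingale that is bounded below never falls beneath a deterministic limit, so this hypothesis excludes the undershoots studied here. Fest, Repetti and Chouzenoux~\cite{FRC} developed a conditional KL framework for coercive Lyapunov functions, under further hypotheses on the limiting behavior of their values. Theorem~\ref{thm:lower} shows that, in the present abstract setting, expected descent and a \L{}ojasiewicz inequality alone do not imply convergence.

\section{Main Results}

\subsection{Convergence and rates}

\begin{theorem}[Convergence of QRAs]\label{thm:conv}
Suppose that Assumption~\ref{as:qra} holds. Almost surely, every cluster point of $\{x^k\}$ lies in $F$, and $\sum_k\Delta_k<\infty$ whenever some cluster point $\bar x$ satisfies one of the following conditions.
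\begin{enumerate}[label=(\Alph*)]
\item $\bar x$ has a \L{}ojasiewicz exponent $\theta$ such that $400\kappa_k\le1-\theta$ for some $k$.
\item The local EB holds at $\bar x$ with an admissible modulus, and $\bar x$ is a local minimizer of $h$.
\item The local EB holds at $\bar x$ with an admissible modulus, and $\sup_{k\ge1}\kappa_k\log A_k<\infty$.
\end{enumerate}
If the global EB holds with an admissible modulus, then $\E\sum_k\Delta_k<\infty$ and $x^k$ converges a.s.\ to a global minimizer of $h$.
\end{theorem}

The exponent and the modulus may depend on $\bar x$. For MRAs, the condition on $\kappa_k$ in (C) holds trivially.

\begin{theorem}[Rates for QRAs]\label{thm:rates}
Suppose that Assumption~\ref{as:qra} holds.
\begin{enumerate}
\item Almost surely, if $x^k$ converges to a point with \L{}ojasiewicz exponent $\theta$, then
\[
\sum_k\alpha_k|h(x^k)-h^\infty|^q<\infty\qquad\forall q>2\theta-1+400\kappa .
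\]
\item Fix an admissible modulus with $\phi(t)=O(t)$ as $t\downarrow0$. Set $\ell_k=\log^2A_k$ and $r_k=\Psi^{-1}(A_k/\ell_k)$. Almost surely, if $x^k$ converges to a point $x^*$ that satisfies (B) or (C) with this modulus, then for every $m\ge1$,
\[
|h(x^k)-h^\infty|=O(\ell_kr_k+A_k^{-m}),\qquad
\|x^k-x^*\|=O(\ell_k\Phi(r_k)+A_k^{-m}).
\]
\end{enumerate}
\end{theorem}

For $\theta>1/2$, the deterministic rates are $A_k^{-1/(2\theta-1)}$ for the values and $A_k^{-(1-\theta)/(2\theta-1)}$ for the iterates. Part (ii) recovers both up to logarithms, and it covers the global EB through (B). For $\theta=1/2$ it gives decay faster than every power of $A_k$. Part (i) is an averaged form of the rate for the values, with a loss that vanishes with $\kappa$.

\begin{theorem}[Optimal constants for MRAs]\label{thm:mra}
Suppose that Assumption~\ref{as:mra} holds, and let $\gamma\in(0,1)$. Almost surely, the following is true for every modulus $\phi$. Suppose that the global EB holds, or that $x^k$ converges to a point at which the local EB holds. Then either $\{x^k\}$ is eventually constant, or $\Psi(0)=\infty$ and, for all large $k$,
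\begin{equation}\label{eq:mra}
h(x^k)-h^\infty\le\Psi^{-1}(\gamma c_1c_2A_k),\qquad
\sum_{i\ge k}\Delta_i\le\frac{\Phi(\Psi^{-1}(\gamma c_1c_2A_k))}{c_1\sqrt{\gamma c_2}} .
\end{equation}
Moreover, if the global EB holds, $\Psi(0)=\infty$ and $Y_0:=h(x^0)-h^*>0$, then for all $k$,
\begin{equation}\label{eq:mraE}
\E[h(x^k)-h^*]\le Y_0\exp\Bigl(-(1-\gamma+\gamma\log\gamma)\frac{c_2A_k}{c_3\bar\alpha}\Bigr)+\Psi^{-1}\bigl(\Psi(Y_0)+\gamma c_1c_2A_k\bigr).
\end{equation}
\end{theorem}

The corresponding bounds in \cite[Theorems~6 and~7]{YJLY} are the case $\gamma=1/2$. The deterministic instances of \cite[Theorem~3]{YJLY} show that neither bound in \eqref{eq:mra} holds in general for any $\gamma>1$.

\subsection{An apparatus for crossing a critical level}

For $\beta\in(0,1/2]$ and $\sigma=1-\beta$, define
\[
U(y,w)=\frac{y+w}{(|y|+w)^\sigma},\qquad y\in\R,\ w>0 .
\]
This is the signed desingularization function $\operatorname{sign}(y)|y|^\beta$, regularized at scale $w$. We will let $w$ follow the scale of the noise. Write $U_y$ for the right derivative in $y$.

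\begin{lemma}\label{lem:U}
The function $U$ is increasing in each variable, and $-(y^-)^\beta\le U(y,w)\le((y+w)^+)^\beta$. Moreover, for all $s\in\R$ and $t\ge0$,
\begin{align}
U(y-t,w)&\le U(y,w)-\beta t\,(|y|+w+t)^{-\sigma},\label{eq:U1}\\
U(y+s+t,w+t)&\le U(y,w)+U_y(y,w)\Bigl(s+\frac{12s^2}{w}+\frac{4t}{\beta}\Bigr).\label{eq:U2}
\end{align}
\end{lemma}
\begin{proof}
The two bounds on $U$ follow from the definition. Put $R=|y|+w$. For $y>0$ we have $U=R^\beta$, so $U_y=U_w=\beta R^{-\sigma}$ and $U_{yy}<0$. For $y<0$ we have $U=2wR^{-\sigma}-R^\beta$, so
\[
U_y=R^{-\sigma}(\beta+2\sigma w/R),\qquad U_w=2R^{-\sigma}-U_y,\qquad U_{yy}\le\sigma(3+\sigma)R^{-1-\sigma}.
\]
At $y=0$, the function $U$ is continuous and $U_y$ jumps downward. In both half-planes, $U_y,U_w\ge\beta R^{-\sigma}$ and $U_y+U_w\le2R^{-\sigma}$. This proves monotonicity and \eqref{eq:U1}.

Both sides of \eqref{eq:U2} are homogeneous of degree $\beta$, so we may assume $R=1$. Denote the left side by $U'$. Since $y+w\le1$ and $u^\beta\le1+\beta(u-1)$ for $u\ge0$,
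\begin{equation}\label{eq:U3}
U'\le\bigl((1+s)^++2t\bigr)^\beta\le1+\beta\bigl(\max\{s,-1\}+2t\bigr).
\end{equation}
If $y\ge0$, then $U=1$ and $U_y=\beta$, and \eqref{eq:U2} follows from $\max\{s,-1\}\le s+s^2/4$.

If $y<0$, then $U\ge-1$ and $\max\{\beta,w\}\le U_y\le2$. It therefore suffices to show
\begin{equation}\label{eq:U4}
U'\le U+U_ys+12s^2+4t .
\end{equation}
For $|s|\ge1/2$ we have $12s^2\ge2+2|s|$. The right side of \eqref{eq:U4} is then at least $1+\beta s^++4t$, and \eqref{eq:U3} applies. For $|s|<1/2$, move along straight segments from $(y,w)$ to $(y+s,w)$ and then to $(y+s+t,w+t)$. Along both segments, $R\ge1/2$. On the first, $U_{yy}\le16$ and any jump of $U_y$ is downward, so the increment of $U$ is at most $U_ys+8s^2$. On the second, $U_y+U_w\le4$, so the increment is at most $4t$.
\end{proof}

The next estimate is the core of the paper. It holds at every level $v$ and uses no error bound.

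\begin{proposition}\label{prop:energy}
Suppose that Assumption~\ref{as:qra} holds. Let $v\in\R$, $\eps>0$, $\beta\in(0,1/2]$ and $400\kappa_N\le\beta$. Then $U_k:=U(V_k-v,48W_k+\eps)$, $k\ge N$, is a supermartingale. Moreover, with $K=(52+\bar\alpha)b$,
\begin{equation}\label{eq:energy}
\E\sum_{k\ge N}\frac{\alpha_kG_k}{(|h(x^k)-v|+G_k)^{1-\beta}}
\le\frac{bK}{\beta a^2}\Bigl(\E\bigl[(|V_N-v|+48W_N)^\beta\bigr]+|v-h^*|^\beta\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Fix $k\ge N$ and put
\[
y=V_k-v,\quad w=48W_k+\eps,\quad s=\xi_k-D_k,\quad t=48\zeta_k,\quad X=|y+s+t|+w+t+P_k .
\]
By \eqref{Q2}, the monotonicity of $U$ and \eqref{eq:U1},
\[
U_{k+1}\le U(y+s+t-P_k,w+t)\le U(y+s+t,w+t)-\beta P_kX^{-\sigma}.
\]
Since $\E_ks^2\le W_kD_k+D_k^2\le2W_kD_k$, we have
\[
\E_k\Bigl[s+\frac{12s^2}{w}+\frac{4t}\beta\Bigr]\le-D_k+\frac{D_k}2+\frac{192\kappa_k}{\beta}D_k\le0 .
\]
Hence \eqref{eq:U2} gives $\E_kU_{k+1}\le U_k-\beta\,\E_k[P_kX^{-\sigma}]$.

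Next, $\E_k|s|\le2W_k$ and $2\E_kt\le W_k$. Together with \eqref{Q1}, this yields
\[
\E_kX\le|h(x^k)-v|+52W_k+b\bar\alpha G_k+\eps\le K(|h(x^k)-v|+G_k)+\eps .
\]
From $\sqrt{z_k}\ge z_k/\sqrt b$ and the inequalities of Cauchy--Schwarz and Jensen,
\[
\frac{a^2}b\alpha_kG_k\le\bigl(\E_k\sqrt{P_k}\bigr)^2\le\E_k[P_kX^{-\sigma}]\,(\E_kX)^\sigma .
\]
Therefore
\[
\E_kU_{k+1}\le U_k-\frac{\beta a^2}{b}\,\frac{\alpha_kG_k}{\bigl(K(|h(x^k)-v|+G_k)+\eps\bigr)^\sigma}.
\]
Each $U_k$ is integrable, and $U_k\ge-|v-h^*|^\beta$. Taking expectations, summing over $k$ and letting $\eps\downarrow0$ proves \eqref{eq:energy}.
\end{proof}

\subsection{An apparatus for general moduli}\label{sec:stop}

In this subsection Assumption~\ref{as:qra} is in force. Fix $v\in\R$ and an integer $m\ge1$. For $k\ge1$, set
\[
\eps_k=A_k^{-2m-2},\qquad w_k=48W_k+\eps_k,\qquad Z_k=V_k-v+4w_k .
\]
We regard $\{Z_k<w_k\}$ as an undershoot of the level $v$. Control of undershoots is also central in the work of Dereich and Kassing~\cite{DK}. Here it comes from the potential $U$ with a very small exponent.

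\begin{proposition}\label{prop:under}
If $\sup_{k\ge1}\kappa_k\log A_k<\infty$, then a.s.\ on $\{h^\infty=v\}$ we have $Z_k\ge w_k$ for all large $k$.
\end{proposition}
\begin{proof}
Fix $k$ with $\log A_k\ge2$. Let $\{U_j\}_{j\ge k}$ be the supermartingale of Proposition~\ref{prop:energy} with $\beta=\max\{400\kappa_k,1/\log A_k\}$ and $\eps=\eps_k$. On $\{Z_k<w_k\}$ we have $V_k-v<-3w_k$, and thus
\[
U_k\le-\tfrac12(|V_k-v|+w_k)^\beta\le-\tfrac12\eps_k^\beta\le-c .
\]
The constant $c>0$ is independent of $k$, because $\beta\log A_k$ is bounded. With $M_0=1+|v-h^*|$, Lemma~\ref{lem:U} gives $U_j\ge-M_0$ and $\liminf_jU_j\ge-M_0\one_{\{h^\infty<v\}}$. By Fatou's lemma, $\PP_k(h^\infty<v)\ge c/M_0$ on $\{Z_k<w_k\}$. On the other hand, L\'evy's theorem shows that $\PP_k(h^\infty<v)\to0$ a.s.\ on $\{h^\infty=v\}$.
\end{proof}

Now let $B\subseteq\R^d$ be open, and let $\phi$ be an admissible modulus such that
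\begin{equation}\label{eq:chart}
\phi(h(x)-v)\le g(x)\qquad\text{for all }x\in B\cap S\text{ with }h(x)>v .
\end{equation}
Put $\tilde\phi(t)=\min\{\phi(t/4),t\}$ and $\tilde\Phi(t)=\int_0^t\tilde\phi^{-1/2}$. Then $\tilde\Phi$ is concave and $\tilde\Phi(t)\le4\Phi(t/4)+2\sqrt t$. For $N\ge1$ and $k\ge N$, define
\[
\tau_N=\inf\{j\ge N:x^j\notin B\text{ or }Z_j<w_j\},\qquad \bar Z_k=Z_k\one_{\{k<\tau_N\}} .
\]
Call an index $k\in[N,\tau_N)$ \emph{exceptional} if $\frac a2\alpha_kG_k>(1+\frac{4b}a)Z_k$, and \emph{regular} otherwise. Let $\Lambda_n$ be the sum of $\Delta_k$ over the regular indices $k\ge n$.

\begin{proposition}\label{prop:stop}
There are constants $c,C>0$, independent of $N$, such that the following hold for all $k,n\ge N$.
\begin{enumerate}
\item $\E_k\bar Z_{k+1}\le\bar Z_k-c\min\{\alpha_kG_k,\bar Z_k\}$.
\item If $\bar Z_k\ge8\eps_k$, then $G_k\ge\tilde\phi(Z_k)/(772b)$.
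\item The number $J$ of exceptional indices satisfies $\E_NJ\le4b/a$.
\item $\E_n\Lambda_n\le C(\tilde\Phi(\bar Z_n)+A_n^{-m})$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the one-step estimates we may work on $\{k<\tau_N\}$, where $Z_k>48W_k\ge48D_k$. By \eqref{Q2},
\begin{equation}\label{eq:Z}
Z_{k+1}\le Z_k-P_k-D_k+\xi_k+193\zeta_k .
\end{equation}

(i) Let $\hat P=\min\{P_k,Z_k/4\}$ and $u=Z_k-\hat P-D_k\ge Z_k/2$. Since $(u+\xi_k)^+\le u+\xi_k+\xi_k^2/(4u)$,
\[
\bar Z_{k+1}\le Z_{k+1}^+\le Z_k-\hat P-D_k+\xi_k+\frac{\xi_k^2}{2Z_k}+193\zeta_k .
\]
The last three terms together have conditional mean at most $(\frac1{96}+\frac{193}{800})D_k\le D_k$. Also $\hat P\ge\frac{z_k}{4b}\min\{\alpha_kG_k,Z_k\}$. This proves (i) with $c=a/(4b)$.

(ii) By \eqref{Q1}, $Z_k/2\le Z_k-4\eps_k\le h(x^k)-v+193bG_k$. Hence either $G_k\ge Z_k/(772b)$, or $h(x^k)-v\ge Z_k/4$. In the second case, $G_k\ge\phi(Z_k/4)$ by \eqref{eq:chart}.

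(iii) We have $\PP_k(z_k\ge a/2)\ge a/(2b)$ and $\E_k[|\xi_k|+193\zeta_k]\le Z_k$. By Markov's inequality, the event
\[
\{z_k\ge a/2\}\cap\{|\xi_k|+193\zeta_k\le4bZ_k/a\}
\]
has conditional probability at least $a/(4b)$. If $k$ is exceptional, then \eqref{eq:Z} gives $Z_{k+1}<0$ on this event, so that $\tau_N=k+1$. Thus $\frac a{4b}\E_NJ\le\sum_k\PP_N(\tau_N=k+1)\le1$.

(iv) By (i) and concavity, $\Gamma_k:=\tilde\Phi(\bar Z_k)-\E_k\tilde\Phi(\bar Z_{k+1})$ is nonnegative for every $k\ge N$. For regular $k$, it is at least a constant multiple of $\alpha_kG_k/\tilde\phi(Z_k)^{1/2}$. By (ii), either $G_k\ge\tilde\phi(Z_k)/(772b)$ or $G_k<Z_k<8\eps_k$. In both cases, for regular $k$,
\[
\E_k\Delta_k\le\alpha_k\sqrt{bG_k}\le C(\Gamma_k+\alpha_k\sqrt{\eps_k}).
\]
Sum over $k\ge n$. The terms $\Gamma_k$ telescope in expectation, and $\sum_{k\ge n}\alpha_kA_k^{-m-1}=O(A_n^{-m})$ because $A_{k+1}/A_k$ is bounded.
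\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

\emph{Case (A).} For $j\ge2$, let $\beta_j=\max\{400\kappa_j,1/j\}$ and $\sigma_j=1-\beta_j$. Consider the pairs $(B,j)$, with $B$ a rational ball, for which there are $v\in\R$ and $\mu>0$ such that $\mu|h-v|^{2\sigma_j}\le g$ on $B\cap S$. Fix one such $(v,\mu)$ for each pair. Every point satisfying (A) lies in the ball of some pair.

If $x^k\in B$ and $G_k\le1$, then $(|h(x^k)-v|+G_k)^{\sigma_j}\le(1+\mu^{-1/2})\sqrt{G_k}$. If $G_k>1$, then $\sqrt{G_k}\le G_k$. Hence
\[
\one_{\{x^k\in B\}}\sqrt{G_k}\le\frac{(1+\mu^{-1/2})\,G_k}{(|h(x^k)-v|+G_k)^{\sigma_j}}+G_k .
\]
Since $\E_k\Delta_k\le\alpha_k\sqrt{bG_k}$, Proposition~\ref{prop:energy} and Lemma~\ref{lem:basic} give $\E\sum_k\one_{\{x^k\in B\}}\Delta_k<\infty$. Almost surely, this series is finite for all of the countably many pairs.

We finish with the usual capture argument~\cite{AMA}. Let $\bar x\in B$ be a cluster point, and choose $r>0$ so that $B$ contains the ball of radius $2r$ about $\bar x$. Choose $n$ with $\|x^n-\bar x\|<r$ and $\sum_{k\ge n}\one_{\{x^k\in B\}}\Delta_k<r$. By induction, $x^k\in B$ for all $k\ge n$. Thus $\sum_k\Delta_k<\infty$.

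A point with $g(\bar x)>0$ satisfies (A) with $\theta=1/2$. If it were a cluster point, it would be the limit, contrary to Lemma~\ref{lem:basic}. So all cluster points lie in $F$.

\medskip
\emph{Cases (B) and (C).} Fix one of the two cases, and let $\bar x\in F$ satisfy it. Choose a rational ball $B$, of radius $2r$ say, whose concentric ball $B'$ of radius $r$ contains $\bar x$, and such that \eqref{eq:chart} holds with $v=h(\bar x)$. In case (B), require also that $h\ge v$ on $B\cap S$. By \eqref{eq:level}, $B$ determines $v$. Fix one admissible modulus satisfying \eqref{eq:chart} for each ball that arises. By countability, it suffices to prove finite length a.s.\ on
\[
E=\{h^\infty=v\text{ and }x^k\in B'\text{ infinitely often}\}.
\]
Apply Proposition~\ref{prop:stop} with $m=1$. Parts (iii) and (iv), with the Cauchy--Schwarz inequality for the exceptional indices, give
\begin{equation}\label{eq:len}
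\E_N\sum_{N\le k<\tau_N}\Delta_k\le C\bigl(\tilde\Phi(Z_N^+)+A_N^{-1}\bigr)+\Bigl(\frac{4b}a\,\E_N\sum_{k\ge N}\Delta_k^2\Bigr)^{1/2}.
\end{equation}
By Lemma~\ref{lem:basic} and L\'evy's theorem, the right side tends to $0$ a.s.\ on $E$. Let $E_N$ be the event that $x^N\in B'$ and $\sum_{N\le k<\tau_N}\Delta_k<r$. Then $\limsup_N\PP_N(E_N)=1$ on $E$. Applying L\'evy's theorem to $\bigcup_{N\ge n}E_N$ for each $n$, we conclude that infinitely many $E_N$ occur a.s.\ on $E$.

If $E_N$ occurs and $\tau_N<\infty$, then $x^{\tau_N}\in B$, and therefore $Z_{\tau_N}<w_{\tau_N}$. In case (B) this is impossible, since $V_{\tau_N}\ge v$. In case (C) it is impossible for large $N$, by Proposition~\ref{prop:under}. Hence some $E_N$ occurs with $\tau_N=\infty$, and the length is finite.

\medskip
\emph{Global EB.} Take $B=\R^d$ and $v=h^*$. Then $\tau_1=\infty$, and \eqref{eq:len} gives $\E\sum_k\Delta_k<\infty$. The limit lies in $F$, where $h=h^*$ by the global EB.\qed

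\subsection{Proof of Theorem~\ref{thm:rates}}

(i) By \eqref{eq:level}, the points of $F$ that have a \L{}ojasiewicz exponent account for countably many values $v$ of $h$. Almost surely, the series in \eqref{eq:energy} is finite for all these $v$ and all $\beta=\beta_j$. On a path as in the statement, $h^\infty$ is one of these values. For large $k$, the gap $Y_k=|h(x^k)-h^\infty|$ satisfies $Y_k\le1$ and $G_k\ge\mu Y_k^{2\theta}$. Since $G\mapsto G/(Y_k+G)^{\sigma_j}$ is increasing,
\[
\frac{G_k}{(Y_k+G_k)^{\sigma_j}}\ge\frac{\mu}{1+\mu}\,Y_k^{2\theta-1+\beta_j}.
\]
The claim follows because $\beta_j\to400\kappa$.

\medskip
(ii) By \eqref{eq:level} and Proposition~\ref{prop:under}, almost every path in the statement has $\tau_N=\infty$ for some $N$ and some rational ball $B$ satisfying \eqref{eq:chart} with $v=h^\infty=\max_{F\cap B}h$. We may therefore fix an integer $m$, together with $B$, $v$ and $N$, and prove the bounds on $\{\tau_N=\infty,\ h^\infty=v\}$. Constants may now depend on these choices. We combine a variable-drift estimate (cf.~\cite{Joh}) with a block argument like that of \cite[Lemma~5]{YJLY}.

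For large $n$, define
\begin{gather*}
k_n=\min\{k:A_k\ge2^n\},\qquad \delta_n'=\Psi^{-1}(2^{n+4}/n^2),\qquad \delta_n=\max\{\delta_n',\eps_{k_n}\},\\
T_n=\inf\{k\ge k_n:\bar Z_k\le8\delta_n\},\qquad H(t)=\int_0^t\frac{ds}{\tilde\phi(\max\{s,8\delta_n\})}.
\end{gather*}
The function $H$ is concave. On $\{k_n\le k<T_n\}$, Proposition~\ref{prop:stop}(i) and (ii), with $Z_k\ge\tilde\phi(Z_k)$, give $\E_k\bar Z_{k+1}\le Z_k-c\alpha_k\tilde\phi(Z_k)$. Hence $\E_kH(\bar Z_{k+1})\le H(\bar Z_k)-c\alpha_k$ on this event, and
\[
c\,\E\sum_{k_n\le k<T_n}\alpha_k\le\E H(\bar Z_{k_n})\le H(4)+\frac{\E\bar Z_N}{\tilde\phi(4)} .
\]
Furthermore,
\[
H(4)\le2\int_{4\delta_n}^4\frac{ds}{\tilde\phi(s)}\le8\Psi(\delta_n)+2\log(1/\delta_n)=O(2^n/n^2).
\]
Since $A_{k_{n+1}}-A_{k_n}\ge2^n-\bar\alpha$, Markov's inequality yields $\PP(T_n>k_{n+1})=O(n^{-2})$.

Now condition on $\cF_{T_n}$ on the event $\{T_n\le k_{n+1}\}$, and apply Ville's inequality and Proposition~\ref{prop:stop}(iv). Outside an event of probability $O(n^{-2})$, we obtain
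\begin{equation}\label{eq:blocks}
\sup_{k\ge k_{n+1}}\bar Z_k\le n^2\delta_n,\qquad \Lambda_{k_{n+1}}\le n^2\bigl(\tilde\Phi(8\delta_n)+2^{-nm}\bigr).
\end{equation}
By the Borel--Cantelli lemma, \eqref{eq:blocks} holds a.s.\ for all large $n$.

Since $\phi(t)=O(t)$, we have $\tilde\Phi(8\delta_n)=O(\Phi(\delta_n))$. The Cauchy--Schwarz inequality gives
\[
\Phi(\delta_n)-\Phi(\delta_n')\le\bigl(\eps_{k_n}\Psi(\delta_n')\bigr)^{1/2}=O(2^{-nm}).
\]
For $k_{n+1}\le k<k_{n+2}$, we have $A_k<2^{n+2}$ and $n^2\le4\ell_k$, so $\delta_n'\le r_k$. Finally, on $\{\tau_N=\infty\}$ we have $|h(x^k)-v|\le4\bar Z_k$, and $\|x^k-x^*\|\le\Lambda_k$ for large $k$ by Proposition~\ref{prop:stop}(iii). Thus \eqref{eq:blocks} gives the stated bounds with $\ell_kA_k^{-m}$ in place of $A_k^{-m}$. This suffices, since $m$ is arbitrary.\qed

\subsection{Proof of Theorem~\ref{thm:mra}}

We follow~\cite{YJLY} and keep the parameter $\gamma$ free. Take $z_k$ from Example~\ref{ex:mra}, and put $\Sigma_k=\sum_{i<k}\alpha_iz_i$ and $u_i=\alpha_iz_i/(c_1c_3\bar\alpha)\in[0,1]$. By convexity,
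\[
\E_i\gamma^{u_i}\le1-(1-\gamma)\E_iu_i\le\exp\Bigl(-(1-\gamma)\frac{c_2\alpha_i}{c_3\bar\alpha}\Bigr).
\]
Markov's inequality then gives
\begin{equation}\label{eq:chernoff}
\PP(\Sigma_k\le\gamma c_1c_2A_k)\le\exp\Bigl(-(1-\gamma+\gamma\log\gamma)\frac{c_2A_k}{c_3\bar\alpha}\Bigr).
\end{equation}
Apply the Borel--Cantelli lemma along the indices $\min\{k:A_k\ge n\}$, for each rational $\gamma\in(0,1)$. Since $\Sigma_k$ is non-decreasing, we obtain $\liminf_k\Sigma_k/A_{k+1}\ge c_1c_2$ a.s. Fix a path with this property.

Let $Y_k=h(x^k)-h^*$ in the global case and $Y_k=h(x^k)-h^\infty$ in the local case. If some $Y_k$ vanishes, the sequence is constant from then on. Otherwise, for large $k$ we have $Y_{k+1}\le Y_k-\alpha_kz_k\phi(Y_k)$, and so
\begin{equation}\label{eq:psi}
\Psi(Y_{k+1})\ge\Psi(Y_k)+\alpha_kz_k .
\end{equation}
It follows that $\Psi(0)=\infty$ and $Y_k\le t_{k+1}$ for large $k$, where $t_k=\Psi^{-1}(\gamma c_1c_2A_k)$. This proves the first bound in \eqref{eq:mra}. For the second, we may assume that $\phi$ is admissible. For large $i$,
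\[
\gamma c_1c_2\,\alpha_i\sqrt{\phi(Y_i)}\le\sqrt{\phi(t_{i+1})}\int_{t_{i+1}}^{t_i}\frac{ds}{\phi(s)}\le\Phi(t_i)-\Phi(t_{i+1}).
\]
Since $\Delta_i^2\le\alpha_i(Y_i-Y_{i+1})/c_1$, the Cauchy--Schwarz inequality yields
\[
\Bigl(\sum_{i\ge k}\Delta_i\Bigr)^2\le\frac1{c_1}\Bigl(\sum_{i\ge k}\frac{Y_i-Y_{i+1}}{\sqrt{\phi(Y_i)}}\Bigr)\Bigl(\sum_{i\ge k}\alpha_i\sqrt{\phi(Y_i)}\Bigr)\le\frac{\Phi(t_k)^2}{\gamma c_1^2c_2}.
\]
Under the global EB, \eqref{eq:psi} holds on every path for as long as $Y_k>0$. Hence $Y_k\le\Psi^{-1}(\Psi(Y_0)+\Sigma_k)\le Y_0$. Splitting the expectation according to the event in \eqref{eq:chernoff} proves \eqref{eq:mraE}.\qed

\subsection{A matching QRA instance}

\begin{theorem}[Lower bounds for QRAs]\label{thm:lower}
Let $\kappa\in(0,1/800]$ and $\theta\in(1/2,1)$. For each statement below, there is a QRA with $\alpha_k=1$ and $\kappa_k=\kappa$, on a compact set $S\subset\R^3$ all of whose points have \L{}ojasiewicz exponent $\theta$, for which it holds with probability at least $1/2$.
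\begin{enumerate}
\item Provided that $\theta>1-\kappa/5$, the cluster points of $\{x^k\}$ fill a circle.
\item For a prescribed positive sequence $\eta_k\to0$, the iterates converge but $\limsup_k|h(x^k)-h^\infty|/\eta_k=\infty$.
\end{enumerate}
\end{theorem}

Part (i) shows that the constant $400$ in (A) cannot be replaced by any number below $5$. It also shows that the second hypotheses of (B) and (C) cannot be dropped. Part (ii) shows that (A) alone implies no last-iterate rate.

\begin{proof}
Put $\nu=\kappa/5$ and choose $\bar r\in(0,1/2)$ with $10\bar r^{2\theta-1}\le\kappa$. Let $\mathbb T$ be the unit circle, $S=([-\bar r,0]\cup\{-1\})\times\mathbb T$ and $h(y,u)=y$. Let $g(y,u)=|y|^{2\theta}$ for $y\ne-1$, and $g(-1,u)=0$. Every point of $S$ has \L{}ojasiewicz exponent $\theta$.

For $r\in(0,\bar r]$, write $G=r^{2\theta}$ and $r'=r+2G$. Then $r'\le1.1r$ and $(r')^{2\theta}\le G+\kappa G/2$. Take a positive decreasing sequence $\{t_n\}_{n\ge1}$ and numbers $s_n\in(0,t_n/2]$, with
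\begin{equation}\label{eq:tn}
\sum_n(2t_n/\bar r)^\nu\le1/2 .
\end{equation}
The algorithm runs in rounds, and round $n$ starts at $y=-s_n$. In round $n$, it moves from $y=-r$ as follows.
\begin{itemize}
\item If $r\ge t_n$, then with probability $\pi=1-(r/r')^\nu$ the round ends and $y$ jumps to $-s_{n+1}$.
\item If the round does not end, $y$ moves to $-r'$ when $r'\le\bar r$. When $r'>\bar r$, it moves to $-1$, and the iterate stays fixed thereafter.
\item At the same time, $u$ is rotated by the angle $r^\theta$ for (i), and is left unchanged for (ii).
\end{itemize}

We verify Assumption~\ref{as:qra}. Take $V_k=h(x^k)$, $G_k=W_k=D_k=g(x^k)$, $z_k=1$ and $\xi_k=0$. Let $\zeta_k=\kappa G/2+r'\one_{\{\text{the round ends}\}}$ before absorption at $-1$, and $\zeta_k=0$ afterwards. Then \eqref{Q2} holds. Since $\pi\le\nu\log(r'/r)\le2\nu G/r$, we have $\E_k\zeta_k\le(\kappa/2+2.2\nu)G\le\kappa G$. Finally,
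\[
\E_k\Delta_k^2\le G+4G^2+r^2\pi+\one_{\{r>\bar r/2\}}\le bG
\]
for a suitable $b$.

Every round lasts finitely many steps. In round $n$, the first value $r\ge t_n$ is at most $2t_n$, and the survival probabilities $(r/r')^\nu$ telescope. Hence, for $0<\delta\le\bar r$, the probability that $|y|$ exceeds $\delta$ during round $n$ is at most $(2t_n/\delta)^\nu$. By \eqref{eq:tn}, absorption never occurs with probability at least $1/2$. On this event all rounds are completed, and $y\to0$ a.s.\ by the Borel--Cantelli lemma.

For (i), take $t_n=tn^{-1/(1-\theta)}$ and $s_n=t_n/2$. Since $\nu>1-\theta$, condition \eqref{eq:tn} holds for small $t>0$. While $r<t_n$, each angle is $r^\theta=(r'-r)/(2r^\theta)\ge(r'-r)/(2t_n^\theta)$. So round $n$ rotates $u$ by at least $t_n^{1-\theta}/4=t^{1-\theta}/(4n)$. The total angle diverges while its increments tend to $0$. Thus every point of $\{0\}\times\mathbb T$ is a cluster point.

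For (ii), take $t_n=t2^{-n}$ with $t$ small. Choose $N_n\ge1$ such that $\eta_k\le t_n/n$ for all $k\ge N_n$, and let $s_n=2^{-N_n}t_n$. Round $n$ reaches $|y|\ge t_n$ at some time $k\ge N_n$, and at that time $|h(x^k)|/\eta_k\ge n$.
\end{proof}

\section{Applications}\label{sec:app}

Let $f:\R^d\to\R$ be bounded below with an $L$-Lipschitz gradient. Set $S=\R^d$, $h=f$ and $g=\|\nabla f\|^2$, and consider the method
\[
x^{k+1}=x^k-\alpha_ku^k .
\]
The following condition on the gradient estimator is in the spirit of~\cite{GHR,Dri}.

\begin{assumption}\label{as:est}
There are $\rho\ge1$, $p\in(0,1]$, an adapted sequence $e_k\ge0$ with $\E e_0^2<\infty$, and $\cF_{k+1}$-measurable variables $\tilde e_k\in[0,e_k]$ such that
\begin{gather*}
\|\E_ku^k-\nabla f(x^k)\|\le e_k,\qquad \E_k\|u^k\|^2\le\rho\bigl(\|\nabla f(x^k)\|^2+e_k^2\bigr),\\
\E_k\tilde e_k^2=(1-p)e_k^2,\qquad e_{k+1}\le\tilde e_k+2L\Delta_k .
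\end{gather*}
\end{assumption}

\begin{example}
SGD under strong growth has $\E_ku^k=\nabla f(x^k)$ and $\E_k\|u^k\|^2\le\rho\|\nabla f(x^k)\|^2$. It satisfies Assumption~\ref{as:est} with $e_k=0$ and $p=1$.
\end{example}

\begin{example}
Let $f=\frac1n\sum_{j=1}^nf_j$, where each $\nabla f_j$ is $L$-Lipschitz, and let $i_k$ be i.i.d.\ uniform indices. SAGA~\cite{SAGA} and loopless SVRG~\cite{KHR} use
\[
u^k=\nabla f_{i_k}(x^k)-y_{i_k}^k+\frac1n\sum_jy_j^k .
\]
SAGA then overwrites $y_j$ by $\nabla f_j(x^k)$ for $j=i_k$. Loopless SVRG does so for all $j$ with probability $p$. Take
\[
e_k^2=\frac1n\sum_j\|\nabla f_j(x^k)-y_j^k\|^2,\qquad
\tilde e_k^2=\frac1n\sum_j\|\nabla f_j(x^k)-y_j^{k+1}\|^2 .
\]
The estimator is unbiased with variance at most $e_k^2$, and $e_{k+1}\le\tilde e_k+L\Delta_k$ by the triangle inequality. So Assumption~\ref{as:est} holds with $\rho=1$, where $p=1/n$ for SAGA.

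PAGE~\cite{PAGE} sets $u^{k+1}=\nabla f(x^{k+1})$ with probability $p$, and $u^{k+1}=u^k+\nabla f_{i_k}(x^{k+1})-\nabla f_{i_k}(x^k)$ otherwise. Here $u^k$ is $\cF_k$-measurable. Take $e_k=\|u^k-\nabla f(x^k)\|$, with $\tilde e_k=0$ in the first case and $\tilde e_k=e_k$ in the second. Then Assumption~\ref{as:est} holds with $\rho=2$.
\end{example}

Put $M=\max\{\rho,1/p\}$ and $\alpha_*=(8\cdot10^4LM\sqrt\rho)^{-1}$.

\begin{proposition}\label{prop:app}
Suppose that Assumption~\ref{as:est} holds and that $\{\alpha_k\}$ is non-increasing with $\alpha_0\le\alpha_*/2$. Then Assumption~\ref{as:qra} holds with $\kappa_k=\alpha_k/(400\alpha_*)$.
\end{proposition}
\begin{proof}
Set $z_k=a=1/4$, $b=\max\{\rho,8M\alpha_0\}$ and
\[
G_k=\|\nabla f(x^k)\|^2+e_k^2,\quad V_k=f(x^k)+\frac{\alpha_k}pe_k^2,\quad W_k=8M\alpha_kG_k,\quad D_k=\frac{\alpha_kG_k}4 .
\]
Then \eqref{Q1} holds. Let $Q_k=5L\Delta_k\sqrt{G_k}+5L^2\Delta_k^2$. Squaring the bounds $\|\nabla f(x^{k+1})\|\le\|\nabla f(x^k)\|+L\Delta_k$ and $e_{k+1}\le\tilde e_k+2L\Delta_k$ gives
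\[
G_{k+1}\le G_k+Q_k,\qquad e_{k+1}^2\le\tilde e_k^2+Q_k .
\]
Since $L\sqrt\rho\,\alpha_k\le1/5$, we have $\E_kQ_k\le6L\sqrt\rho\,\alpha_kG_k$. By induction, $G_k$, $\|x^k\|^2$ and $V_k$ are integrable. Define
\[
X_k=-\alpha_k\langle\nabla f(x^k),u^k\rangle-\frac{\alpha_k}p(e_k^2-\tilde e_k^2),\qquad
\zeta_k=\frac L2\Delta_k^2+8M\alpha_kQ_k .
\]
The descent lemma and $\alpha_{k+1}\le\alpha_k$ give $V_{k+1}\le V_k+X_k+\zeta_k$ and $W_{k+1}\le W_k+\zeta_k$. Moreover,
\[
\E_kX_k\le-\alpha_k\bigl(G_k-\|\nabla f(x^k)\|e_k\bigr)\le-\alpha_kG_k/2 .
\]
Hence \eqref{Q2} holds with $\xi_k=X_k-\E_kX_k$. Finally, using $\E_k(e_k^2-\tilde e_k^2)^2\le pe_k^4$,
\begin{align*}
\E_k\xi_k^2&\le2\rho\alpha_k^2\|\nabla f(x^k)\|^2G_k+\frac2p\alpha_k^2e_k^4\le2M\alpha_k^2G_k^2=W_kD_k,\\
\E_k\zeta_k&\le\Bigl(\frac\rho2+48M\sqrt\rho\Bigr)L\alpha_k^2G_k\le200LM\sqrt\rho\,\alpha_kD_k=\kappa_kD_k .\qedhere
\end{align*}
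\end{proof}

\begin{theorem}[Stochastic gradient methods]\label{thm:app}
Suppose that the hypotheses of Proposition~\ref{prop:app} hold and that $f$ is coercive. In each of the following cases, $\{x^k\}$ a.s.\ has finite length and converges to a critical point $x^*$.
\begin{enumerate}
\item Every critical point has \L{}ojasiewicz exponent $\theta$, and $\alpha_k\le(1-\theta)\alpha_*$ for some $k$. This covers every sufficiently small constant stepsize if $f$ is semialgebraic, or analytic with a bounded critical set.
\item $f$ is analytic or semialgebraic, and $\alpha_k\to0$, however slowly.
\item $f$ is definable in an o-minimal structure, and $\alpha_k=O(1/\log k)$.
\end{enumerate}
Moreover, the following holds a.s. If $x^*$ has \L{}ojasiewicz exponent $\theta>1/2$, and either $x^*$ is a local minimizer or $\alpha_k=O(1/\log k)$, then
\[
|f(x^k)-f(x^*)|\le A_k^{-\frac1{2\theta-1}+o(1)},\qquad
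\|x^k-x^*\|\le A_k^{-\frac{1-\theta}{2\theta-1}+o(1)} .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic} and coercivity, the iterates a.s.\ have a cluster point. Apply Theorem~\ref{thm:conv}, using (A) in cases (i) and (ii), and (C) in case (iii). For the second sentence of (i), note that one exponent serves at all points of a compact critical set. A coercive semialgebraic $C^1$ function has a compact critical set, because it has finitely many critical values. The rates follow from Theorem~\ref{thm:rates}(ii), applied to the moduli $t^{2\theta'}$ with rational $\theta'\in(\theta,1)$.
\end{proof}

We have not optimized $\alpha_*$. For SAGA it is of order $1/(nL)$, which is smaller than the order $1/(n^{2/3}L)$ that suffices for stationarity bounds~\cite{RSPS}. Theorem~\ref{thm:lower} shows that a restriction of order $1-\theta$ is necessary for the class of QRAs. We do not know whether it is necessary for these particular methods.

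\begin{thebibliography}{99}\small
\bibitem{AMA} P.-A. Absil, R. Mahony, and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.}, 16, 2005.
\bibitem{AL} J. An and J. Lu. Convergence of stochastic gradient descent under a local \L{}ojasiewicz condition for deep neural networks. arXiv:2304.09221.
\bibitem{Ben} M. Bena\"im. On strict convergence of stochastic gradients. arXiv:1610.03278.
\bibitem{SAGA} A. Defazio, F. Bach, and S. Lacoste-Julien. SAGA: A fast incremental gradient method with support for non-strongly convex composite objectives. In \emph{NeurIPS}, 2014.
\bibitem{DK} S. Dereich and S. Kassing. Convergence of stochastic gradient descent schemes for \L{}ojasiewicz-landscapes. \emph{J. Mach. Learn.}, 3, 2024. arXiv:2102.09385.
\bibitem{Dri} D. Driggs, J. Tang, J. Liang, M. Davies, and C.-B. Sch\"onlieb. A stochastic proximal alternating minimization for nonsmooth and nonconvex optimization. \emph{SIAM J. Imaging Sci.}, 14, 2021.
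\bibitem{FRC} J.-B. Fest, A. Repetti, and E. Chouzenoux. A stochastic use of the Kurdyka--\L{}ojasiewicz property: Investigation of optimization algorithms behaviours in a non-convex differentiable framework. arXiv:2302.06447.
\bibitem{GHR} E. Gorbunov, F. Hanzely, and P. Richt\'arik. A unified theory of SGD: Variance reduction, sampling, quantization and coordinate descent. In \emph{AISTATS}, 2020.
\bibitem{Joh} D. Johannsen. \emph{Random Combinatorial Structures and Randomized Search Heuristics}. PhD thesis, Universit\"at des Saarlandes, 2010.
\bibitem{KHR} D. Kovalev, S. Horv\'ath, and P. Richt\'arik. Don't jump through hoops and remove those loops: SVRG and Katyusha are better without the outer loop. In \emph{ALT}, 2020.
\bibitem{Kur} K. Kurdyka. On gradients of functions definable in o-minimal structures. \emph{Ann. Inst. Fourier}, 48, 1998.
\bibitem{PAGE} Z. Li, H. Bao, X. Zhang, and P. Richt\'arik. PAGE: A simple and optimal probabilistic gradient estimator for nonconvex optimization. In \emph{ICML}, 2021.
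\bibitem{Loj} S. \L{}ojasiewicz. \emph{Ensembles semi-analytiques}. IHES notes, 1965.
\bibitem{RSPS} S. J. Reddi, S. Sra, B. P\'oczos, and A. Smola. Fast incremental method for nonconvex optimization. arXiv:1603.06159.
\bibitem{SL} M. Schmidt and N. Le Roux. Fast convergence of stochastic gradient descent under a strong growth condition. arXiv:1308.6370.
\bibitem{Tad} V. B. Tadi\'c. Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. \emph{Stochastic Process. Appl.}, 125, 2015.
\bibitem{Weg} P. W\k{e}grzyn. Convergence rate of stochastic gradient descent under \L{}ojasiewicz type condition and polynomially controlled noise. arXiv:2610.23386.
\bibitem{WKAD} S. Weissmann, S. Klein, W. Azizian, and L. D\"oring. Almost sure convergence rates of stochastic gradient methods under gradient domination. arXiv:2405.13592.
\bibitem{YJLY} Z. Yang, L. Jiang, T. Liu, and M.-C. Yue. An error bound-based convergence analysis framework for a class of randomized algorithms. arXiv:2603.17438.
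\bibitem{Zhang} N. Zhang. An inexact Riemannian proximal momentum variance-reduced method: Complexity bounds and KL sequential convergence. arXiv:2608.16355.
\end{thebibliography}
\end{document}
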